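# A short construction of the injective envelopes of Chen modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrams, Mantese and Tonolo described the injective envelopes of the simple modules over the Leavitt path algebra of a finite graph with disjoint cycles as modules of formal series. In 2026 they corrected this description and extended it to exclusive cycles in arbitrary graphs. We prove the corrected theorem, in that generality, in about a page. One explicit extension formula reduces injectivity to divisibility over a polynomial ring in one variable. We also determine exactly when the original, uncorrected statement holds.

## 1. Introduction

Let $K$ be a field, $E$ a directed graph and $L=L_K(E)$ its Leavitt path algebra. Chen [Ch] and Ara–Rangaswamy [AR] constructed simple modules $Lv$ for sinks $v$, and $V^f_{[c^\infty]}$ for cycles $c$ and irreducible $f\in K[x]$ with $f(0)=-1$.

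### Previous results

The following results on their injective envelopes are due to Abrams, Mantese and Tonolo.

* The papers [AMT19] and [AMT21] treat maximal cycles in finite graphs (with $f=x-1$) and the Toeplitz graph, respectively.

* The main theorem of [AMT24], Theorem 5.2, asserts that for a finite graph with disjoint cycles the envelope is a module $\widehat U_{f(c)}$ of formal series. The argument makes four reductions, two of them by Morita equivalence, and then uses induction on the number of cycles.

* **That theorem is false as printed**, as its authors point out in [AMT26b]: in general $\widehat U_{f(c)}$ contains too few series. They correct it there, and describe the envelope for every exclusive cycle in an arbitrary graph. Sinks, and more generally line points, are treated in [AMT26a].

The two 2026 papers are the best results known to me. Their tools include a two-step Baer criterion, passage to quotient algebras, a Morita equivalence between the algebras of restriction graphs and hedgehog graphs, and computations in Prüfer $L$-modules. The module structure on the series is verified in appendices.

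### What is new

The main contribution is the proof in Section 3. It establishes the corrected theorem for all graphs, all sinks and exclusive cycles, and all $f$ simultaneously. If $c$ is based at $v$, we show that homomorphisms from a module $M$ to the series module are exactly the maps
$$m\longmapsto \sum_\gamma \gamma\,\lambda(\gamma^*m),$$
where $\lambda$ is a $K[c^*]$-linear map from $vM$ to the module of coefficients. Injectivity follows at once.

The proof uses no Morita equivalence, induction, modification of the graph, extension of scalars or information about the ideals of $L$. Besides the defining relations of $L$, it needs only these textbook facts about a principal ideal domain $A$ (see [La, §3]):

* an $A$-module is injective if and only if it is divisible;
* for a prime $f\in A$, the injective envelope of $A/(f)\cong f^{-1}A/A$ is $A[f^{-1}]/A$.

The same proof handles arbitrary coefficient modules, not only simple ones. Sections 4 and 5 are supplements and are not needed for it. Section 4 recovers the Ara–Rangaswamy list of simple modules. Section 5 proves the printed statement of [AMT24] in every case in which it is true, and shows that inseparability of $f$ is a second obstruction to it.

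The use of formal series, and of $\gamma^*$ to extract their coefficients, comes from [AMT21, AMT24]. The action below is the twisted action of [Ch, AR] with more general coefficients; for finite sums, compare the induced modules of [NN]. The principle behind the proof is the classical one that coinduction preserves injectivity [La, §3].

## 2. The theorem

The algebra $L$ is generated by the vertices, which are orthogonal idempotents, and by elements $e,e^*$ for the edges $e$, subject to
$$s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*e'=\delta_{e,e'}\,r(e),$$
and to $u=\sum_{s(e)=u}ee^*$ whenever $u$ emits a finite nonzero number of edges. By these relations, $L$ is spanned by the elements $\mu\nu^*$, where $\mu,\nu$ are paths with the same range. Also $\mu^*\nu=0$ unless one of $\mu,\nu$ is an initial segment of the other. Modules are left modules satisfying $LM=M$.

A cycle is *exclusive* if it shares no vertex with any cycle other than its own rotations. Thus $E$ has *disjoint cycles* when all its cycles are exclusive. Throughout, we are in one of two cases.

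* **Cycle case.** Here $c=e_1\cdots e_\ell$ is an exclusive cycle based at $v$. Put $\omega=ccc\cdots$, $A=K[x,x^{-1}]$ and $R=K[x^{-1}]$.
* **Sink case.** Here $v$ is a sink. Put $c=c^*=\omega=v$, $A=R=K$ and $x=1$.

### Paths

Let $\mathcal P$ be the set of paths that end at $v$ and do not visit $v$ earlier. It includes the trivial path $v$.

An *exit* of $c$ is an edge not on $c$ whose source is on $c$. No exit lies on a closed path, since the exit followed by a shortest return path would be a second cycle meeting $c$. So the only paths from $v$ to $v$ are the powers of $c$, and
$$\text{every path ending at }v\text{ has the form }\gamma c^k\text{ with }\gamma\in\mathcal P,\ k\ge0. \tag{1}$$
In particular $\mathcal P$ is the set called $\mathcal P_c^E$ in [AMT24].

Let $\Omega=\{\mu\omega:\mu\text{ is a path ending at }v\}$, and let $\Omega_u$ consist of the members of $\Omega$ starting at $u$. By (1), $\gamma\mapsto\gamma\omega$ is a bijection $\mathcal P\to\Omega$; its inverse cuts a path at its first visit to $v$. In particular $\Omega_v=\{\omega\}$.

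### Series

Let $Q$ be an $A$-module, and let $Q^\Omega$ be the space of all formal sums $z=\sum_{p\in\Omega}p\otimes z_p$ with $z_p\in Q$. Put $x_e=x$ if $e$ is the first edge $e_1$ of $c$, and $x_e=1$ for every other edge. Let the generators of $L$ act term by term:
$$
\begin{aligned}
u\,(p\otimes q)&=p\otimes q &&(p\in\Omega_u),\\
e\,(p\otimes q)&=ep\otimes x_eq &&(p\in\Omega_{r(e)}),\\
e^*(ep\otimes q)&=p\otimes x_e^{-1}q &&(p\in\Omega_{r(e)}),
\end{aligned}
$$
with all other terms sent to $0$.

Thus $u$ is the projection onto $Q^{\Omega_u}$. The operators $e$ and $e^*$ are mutually inverse between $Q^{\Omega_{r(e)}}$ and $Q^{e\Omega_{r(e)}}$, and vanish on the remaining coordinates. If $u$ is not a sink, then $\Omega_u$ is the disjoint union of the sets $e\Omega_{r(e)}$ with $s(e)=u$. Hence the defining relations hold, and $L$ acts on $Q^\Omega$. We obtain two modules,
$$Q[\Omega]=\{\text{finite sums}\}\quad\subseteq\quad Q[[\Omega]]=L\cdot Q^\Omega=\bigoplus_{u}Q^{\Omega_u}.$$
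If $E$ has finitely many vertices, $Q[[\Omega]]$ is all of $Q^\Omega$.

In the cycle case, put $K'=A/(f)$ and let $\bar x$ be the class of $x$. Then $K'[\Omega]$ is Chen's module over $K'$ twisted by $e_1\mapsto\bar xe_1$, $e_1^*\mapsto\bar x^{-1}e_1^*$. This is the definition of $V^f_{[c^\infty]}$.

In the sink case, $Lv$ is spanned by $\mathcal P$, so $a\mapsto a(v\otimes1)$ is an isomorphism $Lv\cong K[\Omega]$.

**Theorem.** *Let $E$ be any graph and $c$ a sink or an exclusive cycle. If $N$ is an $A$-module with injective envelope $Q$, then $Q[[\Omega]]$ is the injective envelope of the $L$-module $N[\Omega]$. In particular:*

1. *for a sink $v$, the injective envelope of $Lv$ is $K[[\Omega]]$;*
2. *for an exclusive cycle $c$, the injective envelope of $V^f_{[c^\infty]}$ is $Q_f[[\Omega]]$, where $Q_f=A[f^{-1}]/A$.*

## 3. The proof

Identify $q\in Q$ with $\omega\otimes q$. No path $\gamma\in\mathcal P$ contains an edge starting at $v$, so $\gamma q=\gamma\omega\otimes q$. Since $\Omega_v=\{\omega\}$, the definition of the action gives two facts.

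**(A)** We have $vQ^\Omega=Q$, and $c,c^*$ act on it as $x,x^{-1}$.

**(B)** The elements of $Q^\Omega$ are the sums $z=\sum_{\gamma\in\mathcal P}\gamma q_\gamma$ with arbitrary $q_\gamma\in Q$, and the coefficients are recovered by $q_\gamma=\gamma^*z$.

For any $L$-module $M$, including $L$ itself, make $vM$ an $R$-module by letting $x^{-1}$ act as $c^*$. By (A), on $Q$ this is the given action.

**Lemma 1.** *An $R$-linear map $\varphi:vL\to Q$ with $\varphi(\gamma^*)=0$ for all $\gamma\in\mathcal P$ is zero.*

*Proof.* The space $vL$ is spanned by the elements $a=\mu\nu^*$ with $s(\mu)=v$ and $r(\mu)=r(\nu)$. Choose $n$ so that $c^n$ is at least as long as $\mu$. (For a sink, $\mu=v$ and any $n$ will do.) Either $(c^*)^na=0$, or $c^n=\mu\kappa$ for a path $\kappa$. In the latter case $\nu\kappa$ ends at $v$, so (1) gives
$$(c^*)^na=(\nu\kappa)^*=(c^*)^k\gamma^*$$
for some $\gamma\in\mathcal P$ and $k\ge 0$. In both cases $x^{-n}\varphi(a)=\varphi((c^*)^na)=0$. As $x$ is invertible on $Q$, we get $\varphi(a)=0$. ∎

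**Lemma 2.** *For every $L$-module $M$, every $R$-linear map $\lambda:vM\to Q$ extends uniquely to an $L$-homomorphism $G:M\to Q[[\Omega]]$.*

*Proof.* An extension must satisfy $\gamma^*G(m)=G(\gamma^*m)=\lambda(\gamma^*m)$. By (B), the only candidate is the additive map
$$G:M\to Q^\Omega,\qquad G(m)=\sum_{\gamma\in\mathcal P}\gamma\,\lambda(\gamma^*m).$$
Fix $m\in M$. The maps $a\mapsto aG(m)$ and $a\mapsto\lambda(am)$ from $vL$ to $Q$ are $R$-linear and agree on every $\gamma^*$. By Lemma 1,
$$aG(m)=\lambda(am)\qquad\text{for all }a\in vL. \tag{2}$$
For $b\in L$ and $\gamma\in\mathcal P$, taking $a=\gamma^*b$ gives
$$\gamma^*bG(m)=\lambda(\gamma^*bm)=\gamma^*G(bm).$$
So $bG(m)=G(bm)$ by (B). Consequently $G(M)=G(LM)\subseteq L\cdot Q^\Omega=Q[[\Omega]]$. Finally, for $m\in vM$, taking $a=v$ in (2) gives $G(m)=vG(m)=\lambda(m)$. ∎

**Proof of the Theorem.**

*The module $Q[[\Omega]]$ is injective.* Since $Q$ is injective over $A$, it is divisible over $A$. It is therefore divisible, and so injective, over the principal ideal domain $R\subseteq A$.

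Let $M'\subseteq M$ be $L$-modules and $F:M'\to Q[[\Omega]]$ a homomorphism. By (A), $F$ restricts to an $R$-linear map $vM'\to Q$. Extend this to an $R$-linear map $vM\to Q$, and then, by Lemma 2, to an $L$-homomorphism $G:M\to Q[[\Omega]]$. The maps $G|_{M'}$ and $F$ agree on $vM'$, so they are equal by the uniqueness in Lemma 2.

*The submodule $N[\Omega]$ is essential.* Let $0\ne z\in Q[[\Omega]]$. By (B), some $q=\gamma^*z\in Q$ is nonzero. By (A), $Aq\subseteq Lz$. Since $N$ is essential in $Q$,
$$0\neq Aq\cap N\subseteq Lz\cap N[\Omega].$$

Statements 1 and 2 are the cases $N=K$ and $N=A/(f)$. ∎

**Remark.** For unital $L$, Lemma 2 with $M=L$ identifies $Q[[\Omega]]$ with the coinduced module $\operatorname{Hom}_R(vL,Q)$. The choice of $R$ is what makes the proof short. When $c$ has exits, $cc^*\ne v$, so $c$ and $c^*$ need not define an action of $A$ on $vM$. But $R$ always acts through $c^*$, and Lemma 1 shows that $R$-linearity is enough.

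## 4. Finite graphs with disjoint cycles

For these graphs the modules in statements 1 and 2 exhaust the simple modules [AR, Theorem 1.1]. Lemma 2 gives a quick proof of this as well.

**Corollary.** *If $E$ is finite with disjoint cycles, every simple $L$-module is isomorphic to $Lv$ for a sink $v$, or to some $V^f_{[c^\infty]}$. Hence the Theorem gives the injective envelopes of all simple $L$-modules.*

*Proof.* First note that $N[\Omega]$ is simple whenever $N$ is. Indeed, by (A) and (B) a nonzero submodule contains $N$, and $N$ generates $N[\Omega]$.

Let $M$ be simple and let $X$ be the nonempty set of vertices $u$ with $uM\ne0$. By finiteness, choose $v\in X$ such that every vertex of $X$ reachable from $v$ has a path back to $v$.

Suppose $v$ is not a sink. From $v=\sum_{s(e)=v}ee^*$ we see that some edge from $v$ ends in $X$, so $v$ is the base of a cycle $c$. An exit $e$ of $c$ lies on no closed path, so $r(e)\notin X$ and $e^*M=0$. Hence each $e_ie_i^*$ acts on $M$ as $s(e_i)$, and $cc^*$ acts as $v$.

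Thus, whether or not $v$ is a sink, $vM$ is a nonzero $A$-module with $x,x^{-1}$ acting as $c,c^*$. A nonzero cyclic $A$-submodule of $vM$ maps onto a simple $A$-module $N$. This map extends to a nonzero $A$-linear map from $vM$ to the injective envelope $Q$ of $N$. Lemma 2 gives a nonzero homomorphism $M\to Q[[\Omega]]$. Its image is simple and meets the essential simple submodule $N[\Omega]$, so $M\cong N[\Omega]$. ∎

## 5. The statement printed in [AMT24]

Let $E$ be finite with disjoint cycles. For a sink, the module $\widehat U_{f(c)}$ of [AMT24] is $K[[\Omega]]$, so the printed statement is statement 1 of the Theorem. From now on let $c$ be a cycle. For $g\in K[x]$, we form $g(c)$ in $vLv$, so that $1$ is evaluated as $v$.

We first check that the finite sums in our envelope form the Prüfer $L$-module as defined in [AMT26b].

**Lemma 3.** *The maps $a\mapsto a\cdot(f^{-j}+A)$ induce an isomorphism $\varinjlim_j Lv/Lf(c)^j\cong Q_f[\Omega]$, where the transition maps are right multiplication by $f(c)$.*

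*Proof.* By (A), the $j$-th map kills $Lf(c)^j$ and the maps are compatible. Their images cover $Q_f[\Omega]$. It remains to find their kernels.

Write $f^j=\pm(1-xh)$ with $h\in K[x]$. For $a\in Lv$ and every $n$, we have $a\equiv ac^nh(c)^n$ modulo $Lf(c)^j$. For large $n$, the element $ac^n$ is a linear combination of paths ending at $v$, by the same cancellation as in Lemma 1. By (1), $a$ is therefore congruent to a finite sum $\sum_{\gamma\in\mathcal P}\gamma g_\gamma(c)$ with $g_\gamma\in K[x]$. Its image is $\sum_\gamma\gamma\,(g_\gamma f^{-j}+A)$. If this vanishes, then $f^j$ divides every $g_\gamma$, so $a\in Lf(c)^j$. ∎

The Prüfer module $U_{f(c)}$ of [AMT24] is defined differently. One takes the Prüfer module of $x-1$ over the field $K'=A/(f)$, twists it by $e_1\mapsto\bar xe_1$, $e_1^*\mapsto\bar x^{-1}e_1^*$, and restricts scalars to $K$. (The quotients used there are $L/L(c-1)^j\cong Lv/L(c-v)^j$, formed over $K'$.) Twisting multiplies the action of $x$ on the coefficients by $\bar x$. So Lemma 3 over $K'$ gives $U_{f(c)}\cong T[\Omega]$, where
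$$T=\bigoplus_{j\ge1}K'\alpha_j,\qquad x\alpha_j=\bar x(\alpha_j+\alpha_{j-1}),\qquad\alpha_0=0.$$

Put $T_n=\bigoplus_{j\le n}K'\alpha_j$. The module of [AMT24, Definition 4.2], with its term-by-term action, is
$$\widehat U_{f(c)}=\bigoplus_{j\ge1}\ \bigoplus_{0\le h<\deg f}K[[\mathcal P]]\,\bar x^h\alpha_j=\bigcup_{n\ge1}T_n[[\Omega]]\ \subseteq\ T[[\Omega]].$$
It consists of the series $\sum\gamma q_\gamma$ whose coefficients all lie in a single $T_n$.

**Proposition.** *If $f$ is separable, then $T[[\Omega]]$ is the injective envelope of $V^f_{[c^\infty]}$. The module $\widehat U_{f(c)}$ is an injective envelope of $V^f_{[c^\infty]}$ if and only if $f$ is separable and $\mathcal P$ is finite.*

*Proof.* Since $(x-\bar x)\alpha_j=\bar x\alpha_{j-1}$, the module $T$ is the Prüfer $K'[x]$-module at the prime $x-\bar x$. So $T$ is divisible over $A$, and each of its elements is killed by a power of $f$. Let $m$ be the multiplicity of $\bar x$ as a root of $f$. The kernel of $f$ on $T$ is $T_m$. It has $K$-dimension $m\deg f$, so as an $A$-module it is a direct sum of $m$ copies of $A/(f)$.

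If $f$ is inseparable, then $m>1$. Hence $\widehat U_{f(c)}$ contains $T_m[\Omega]\cong(V^f_{[c^\infty]})^m$, and cannot be an essential extension of a simple module.

If $f$ is separable, then $m=1$, so $T$ is the injective envelope of $T_1\cong A/(f)$. By the Theorem, $T[[\Omega]]$ is the injective envelope of $T_1[\Omega]=V^f_{[c^\infty]}$. The intermediate module $\widehat U_{f(c)}$ is essential in $T[[\Omega]]$, so it is injective exactly when it equals $T[[\Omega]]$. Equality holds if $\mathcal P$ is finite. If $\gamma_1,\gamma_2,\dots$ are distinct elements of $\mathcal P$, then $\sum_j\gamma_j\alpha_j$ lies in $T[[\Omega]]$ but not in $\widehat U_{f(c)}$. ∎

For example, $\mathcal P$ is infinite when $c$ is a loop that receives an edge from the base of another loop. This is the kind of failure reported in [AMT26b]. The inseparable failure occurs already for the graph with one vertex and one loop, with $K=\mathbb F_p(t)$ and $f=t^{-1}x^p-1$. The module $Q_f[[\Omega]]$ is the envelope in all cases.
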